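# The complete twisted index of M2-branes at dyonic chemical potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate at large $N$ the complete topologically twisted index of $N$ M2-branes, with the magnetic charges of BPS black holes in AdS$_4$ and with complex chemical potentials. No Bethe vacuum is assumed to dominate. In an open region of real masses the index equals an explicit monomial of degree $N^2$ times an infinite product, up to exponentially small corrections. This fixes all orders in $1/N$ and a window of exact degeneracies. Growth of order $e^{cN^2}$ persists for arbitrarily small masses. At these chemical potentials, the $N^{3/2}$ function used to count dyonic black holes is therefore not the large $N$ limit of the index.

---

The microscopic account of static BPS black holes (BHs) in AdS$_4\times S^7$ rests on the topologically twisted index $Z$ of $N$ M2-branes on $\Sigma_g\times S^1$ [1–3]. It depends on fluxes $p_a$ with $\sum_ap_a=2g-2$ and on fugacities $y_a=e^{iu_a}$ with $\prod_ay_a=1$. Benini, Hristov and Zaffaroni [1] obtained the entropy of dyonic BHs as the Legendre transform of

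$$\log Z_{\rm BH}=\frac{N^{3/2}}3\sqrt{2u_1u_2u_3u_4}\,\sum_{a=1}^4\frac{p_a}{u_a}.\tag{1}$$

This is the contribution of one Bethe vacuum at real $u_a$. In [1] it is continued to complex $u_a$ and identified with $\log Z$.

Much has since been learned about that vacuum. Its logarithmic correction, its full $1/N$ expansion and its constant term have been determined with numerical input [4–6], and compared with M-theory [4,7]. Other vacua have been surveyed at real $u_a$ [8], and the complete sum has been computed in special cases with $N\le5$ [9]. To our knowledge, the complete index has not been evaluated at large $N$ for BH fluxes.

In this Letter we carry out this evaluation. Let $\sigma_a={\rm Im}\,u_a$ be the real masses and $p_{12}=p_1+p_2$. Set

$$t_{1,2}=y_{1,2},\qquad w_{3,4}=1/y_{3,4},\qquad h=t_1t_2=w_3w_4,$$

and define

$$M=(y_1^{p_2}y_2^{p_1})^{-N^2/2}\,(y_3^{p_4}y_4^{p_3})^{N/2},\qquad Z_\infty=\exp\sum_{k\ge1}\frac{f(y^k)}k,\tag{2}$$

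$$\begin{aligned}f={}&\frac{(1-g)(t_1+t_2+w_3+w_4-4h)+p_3w_3(1-w_4)+p_4w_4(1-w_3)}{(1-t_1)(1-t_2)}\\&+\frac{(1-w_3)(1-w_4)}{(1-t_1)(1-t_2)}\left(\frac{p_1t_1}{1-t_1}+\frac{p_2t_2}{1-t_2}\right).\end{aligned}\tag{3}$$

We prove three statements.

**(A)** Let $g=0$ and $p_1,p_2\ge p_3\ge1$. There is an open cone $\mathcal C$ of masses containing

$$\theta^*=\left(p_1+\tfrac12,\ p_2+\tfrac12,\ -p_3-\tfrac12,\ p_3-p_{12}-\tfrac12\right)$$

with the following property. For $\sigma\in\mathcal C$ above an $N$-independent threshold, and for all ${\rm Re}\,u_a$, the complete index is

$$Z=\pm M\,Z_\infty\left(1+O(e^{-cN})\right),\qquad c>0.\tag{4}$$

**(B)** For the same fluxes, large $N$ and every $\sigma\in\mathcal C$, however small, the average over the ${\rm Re}\,u_a$ obeys

$$\langle\log|Z|\rangle\ \ge\ \log|M|=\frac{N^2}2(p_1\sigma_2+p_2\sigma_1)+O(N|\sigma|).\tag{5}$$

A similar bound holds in a much wider range of directions. Let $g=0$, $p_1\ge p_2\ge1$ and $p_3\ge1$. For generic $u_1,u_2$ and $\sigma_1,\sigma_3<0$, the average over ${\rm Re}\,u_3$ alone obeys

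$$\langle\log|Z|\rangle\ \ge\ \frac{N^2}2\big(p_1|\sigma_3|+p_3|\sigma_1|\big)-O(N).\tag{6}$$

**(C)** For any genus and fluxes, and any $|t_1|,|t_2|,|w_3|,|w_4|<1$, there is at large $N$ a Bethe vacuum whose contribution is the right-hand side of (4).

We work in the ADHM description of the M2-branes, where (1) holds in the same sense [8,10]. Its infrared duality with ABJM theory at level one [11] is used only to read the results as statements about ABJM and to permute the labels $a$.

*The black holes.*—Regular magnetic BHs on $S^2$ require three of the $p_a$ to be positive [2]. After a permutation, (A) therefore applies to all their magnetic charges.

The dyonic saddle of [1] solves $\partial_a\log Z_{\rm BH}=i(q_a-q_4)$. The left-hand side is real for real $u_a$, so any nonzero flavor electric charge forces $\sigma\neq0$. Near a nondegenerate magnetic extremum, $\sigma$ is to first order an invertible linear function of the charges. Every open cone of masses thus contains saddles of dyonic BHs.

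*The dual field theory.*—The ADHM theory has gauge group $U(N)$, adjoint chirals $X_1,X_2,\Phi$ and a fundamental pair $I,J$. Their fugacities and fluxes are $(t_a,p_a)$ for $X_a$, $(1/h,\,2g-2-p_{12})$ for $\Phi$, and $(h^{1/2},p_{12}/2)$ for $I$ and $J$. The topological symmetry has fugacity $z=(y_3/y_4)^{1/2}$ and flux $\mathfrak t=(p_3-p_4)/2$. The sign of $z$ is fixed so that $N=1$ gives four free chirals.

A chiral of total fugacity $\mu$ and flux $d$ contributes $[\mu]^{d+1-g}$, where $[\mu]=\mu^{1/2}/(1-\mu)$ [3]. Write the gauge fugacities and fluxes as $x_i=\xi_i/z$ and $\mathfrak m_i=n_i-\mathfrak t$, and let $\xi_{ij}=\xi_i/\xi_j$. The classical and one-loop factors combine into $\pm M\,\Omega\prod_iP_i^{n_i}$, with

$$\Omega=\prod_{i\ne j}(1-\xi_{ij})^{1-g}\prod_{i,j}\frac{(1-h\xi_{ij})^{p_{12}+1-g}}{\prod_{a=1}^2(1-t_a\xi_{ij})^{p_a+1-g}}\prod_i(1-w_3\xi_i)^{p_3}\Big(1-\frac{w_4}{\xi_i}\Big)^{p_4},$$

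$$P_i=\xi_i\,\frac{1-w_4/\xi_i}{1-w_3\xi_i}\prod_{j=1}^NS(\xi_{ij}),\qquad S(x)=-x\,\frac{(1-t_1/x)(1-t_2/x)(1-hx)}{(1-t_1x)(1-t_2x)(1-h/x)}.$$

Put $Z=\pm M\hat Z$. A Bethe vacuum is a solution of $P_i=1$ with distinct $\xi_i$. It contributes $\Omega\,\mathcal J^{g-1}$ to $\hat Z$, where $\mathcal J=\det(\partial\log P_i/\partial\log\xi_j)$.

On the sphere the complete index is

$$\hat Z=\frac1{N!}\sum_{\mathbf n\in\mathbb Z^N}\oint\prod_i\frac{d\xi_i}{2\pi i\,\xi_i}\;\Omega\prod_iP_i^{n_i}.\tag{7}$$

To specify the contour, give $\Phi$ an independent fugacity $w_\Phi$ and take $|t_a|,|w_b|,|w_\Phi|<1$. Our fluxes have $p_4<0$, so the integrand vanishes when any subset of the $\xi_i$ is scaled to zero. The Jeffrey–Kirwan residue with parameter $-(1,\dots,1)$ is then the integral over the unit torus. Each sector is afterwards continued to $w_\Phi=1/h$.

The continued sector is computed by any torus that keeps the poles on the same sides:

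$$\begin{aligned}|\xi_{ij}|&>|t_a| &&\text{if } n_i-n_j\le p_a, &\qquad |\xi_{ij}|&<|h| &&\text{if } n_i-n_j\ge p_{12}+2,\\ |\xi_i|&>|w_4| &&\text{if } n_i<-p_4, & |\xi_i|&<1/|w_3| &&\text{if } n_i>p_3.\end{aligned}\tag{8}$$

These conditions are linear in the logarithms of the moduli, so all such tori are equivalent. For $\sigma=\epsilon\theta$, with $\epsilon>0$ and $\theta$ near $\theta^*$, they are met by the tilted torus

$$|\xi_i|=e^{\epsilon(2p_3+1-n_i)}.\tag{9}$$

*A vacuum on the unit circle.*—We first prove (C). Let $|t_a|,|w_b|\le r$ and fix $\rho$ with $\sqrt r<\rho<1$. Define

$$\lambda_k=t_1^k+t_2^k-h^k,\qquad D_k=1-\lambda_k=(1-t_1^k)(1-t_2^k),\qquad \pi_k=\sum_{j=1}^N\xi_j^k.$$

For roots near the unit circle, $P_i=P(\xi_i)$ with

$$P(\xi)=\kappa\,\xi^{N+1}e^{A_+-A_-},\qquad A_\pm=\sum_{k\ge1}\frac{a_{\pm k}}k\,\xi^{\pm k},$$

provided that

$$\kappa=\frac{(-1)^N}{\prod_{j=1}^N\xi_j},\qquad a_k=w_3^k+\lambda_k\pi_{-k},\qquad a_{-k}=w_4^k+\lambda_k\pi_k.\tag{10}$$

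Regard the $a_{\pm k}$ as unknowns in a bounded ball for the norm $\sum_k|a_k|\rho^{-|k|}$. Trade $\kappa$ for a point $\xi_0$ with $P(\xi_0)=1$ and $|\log\xi_0|<1/N$.

Then $P=O(\rho^N)$ on $|\xi|=\rho$ and $1/P=O(\rho^N)$ on $|\xi|=1/\rho$. Hence $P=1$ has $N+1$ solutions $\xi_0,\dots,\xi_N$ in this annulus. They lie within $O(1/N)$ of the unit circle. They are simple, because $L=\xi P'/P=N+O(1)$. We take $\xi_1,\dots,\xi_N$ as Bethe roots and leave a hole at $\xi_0$.

Define a holomorphic function $\ell$ on the annulus by

$$R(\xi)\equiv\prod_{j=0}^N(\xi-\xi_j)=\left(\xi^{N+1}e^{-A_-}-\kappa^{-1}e^{-A_+}\right)e^{\ell}.\tag{11}$$

On the outer circle, $\ell=\log(R/\xi^{N+1})+A_-+O(\rho^N)$, and the first two terms contain only negative powers of $\xi$. On the inner circle, $\ell=\log(-\kappa R)+A_++O(\rho^N)$, and they contain only non-negative powers. The errors have absolutely summable Fourier coefficients of the same size. Therefore $\ell=O(\rho^N)$ throughout the annulus. Comparing coefficients gives

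$$\pi_{\pm k}+\xi_0^{\pm k}=a_{\mp k}+O(k\rho^{N-k}),\qquad(-1)^N\kappa\,\xi_0\prod_{j=1}^N\xi_j=1+O(\rho^N).$$

The conditions (10) become

$$\xi_0=1+O(\rho^N),\qquad D_ka_k=w_3^k-\lambda_k\xi_0^{-k}+O(kr^k\rho^{N-k}),$$

together with the analogous equation for $a_{-k}$. Insert the first equation into the others. Since $r<\rho^2$, this defines a holomorphic map that sends a ball around the approximate solution into an exponentially smaller one. By Cauchy's estimates it is a contraction. Its fixed point is a Bethe vacuum, holomorphic in the four fugacities, with

$$\pi_k=\frac{w_4^k-1}{D_k}+O(k\rho^{N-k}),\qquad\pi_{-k}=\frac{w_3^k-1}{D_k}+O(k\rho^{N-k}).\tag{12}$$

We now evaluate its contribution. Below, $\simeq$ means equality up to exponentially small relative errors, $L_i=L(\xi_i)$, and $\pi_{\pm k}$ stands for the leading term of (12).

From (11), $R'(\xi_i)\simeq\xi_i^Ne^{-A_-(\xi_i)}L_i$. Also $\prod_{i\ge1}(1-\xi_0/\xi_i)=\kappa R'(\xi_0)\simeq e^{-A_+(1)}L_0$. Using $a_{\mp k}=1+\pi_{\pm k}$ we find

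$$\prod_{i\ne j}(1-\xi_{ij})=\prod_{i=1}^N\frac{R'(\xi_i)}{\xi_i^{N-1}(\xi_i-\xi_0)}\simeq\frac{L_1\cdots L_N}{L_0}\exp\sum_{k\ge1}\frac{1-\pi_k\pi_{-k}}k.\tag{13}$$

With $\lambda_0=1$, the Jacobian is

$$\mathcal J=\det\Big(L_i\delta_{ij}-\sum_{k\in\mathbb Z}\lambda_{|k|}\xi_{ij}^k\Big)=L_1\cdots L_N\;\det_{k,l\in\mathbb Z}\Big(\delta_{kl}-\lambda_{|k|}\sum_{i=1}^N\frac{\xi_i^{k-l}}{L_i}\Big).$$

Integrating $\xi^{k-1}/(P-1)$ around the annulus gives $\sum_{i=0}^N\xi_i^k/L_i=\delta_{k0}+O(\rho^{N-|k|})$. The last matrix is therefore ${\rm diag}(D_{|k|})$ plus the rank-one term $\lambda_{|k|}\xi_0^{k-l}/L_0$. After conjugation by $|\lambda_{|k|}|^{1/2}$, the error has trace norm $O(\rho^N)$. Since $D_0=0$, only one cofactor contributes, and

$$\mathcal J\simeq\frac{L_1\cdots L_N}{L_0}\prod_{k\ge1}D_k^2.\tag{14}$$

The $L_i$ cancel between (13) and (14). Expanding the remaining factors of $\Omega$ in power sums, the contribution $\hat Z_*=\Omega\mathcal J^{g-1}$ is

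$$\begin{aligned}\hat Z_*\simeq\prod_{k\ge1}D_k^{2g-2}\exp\sum_{k\ge1}\frac1k\Big[&(1-g)(1-D_k\pi_k\pi_{-k})+(p_1t_1^k+p_2t_2^k-p_{12}h^k)\,\pi_k\pi_{-k}\\&-p_3w_3^k\pi_k-p_4w_4^k\pi_{-k}\Big].\end{aligned}$$

Substituting (12) and $w_3w_4=h$ gives $Z_\infty$. This proves (C).

*The complete index.*—To prove (A), we show that the rest of (7) is negligible. Constants $C$ depend only on the fluxes.

The integrand consists of the $i=j$ factors, a pair factor $G_{n_i-n_j}(\xi_{ij})$ for each $i<j$, and a factor $U_{n_i}(\xi_i)$ for each $i$:

$$G_m(x)=(1-x)(1-x^{-1})(-x)^m\,\frac{(1-hx)^{p_{12}+1+m}(1-h/x)^{p_{12}+1-m}}{\prod_{a=1}^2(1-t_ax)^{p_a+1+m}(1-t_a/x)^{p_a+1-m}},$$

$$U_n(\xi)=(-\xi)^n(1-w_3\xi)^{p_3-n}(1-w_4/\xi)^{p_4+n}.$$

Take $\theta=\theta^*$. On the torus (9) we have $|G_m|\le Ce^{-\epsilon\phi(m)}$ for $m\ge0$ and $|U_n|\le Ce^{\epsilon\eta(n)}$, uniformly in $m$, $n$ and $\epsilon\ge1$. With $s_+=\max(s,0)$, the exponents are

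$$\phi(m)=m(m-1)-\sum_{a=1}^2(m-p_a-1)_+\left(m-p_a-\tfrac12\right)+(m-p_{12}-1)_+^2,$$

$$\eta(n)=n(2p_3+1-n)+(p_3-n)\left(p_3+\tfrac12-n\right)_++(n+p_4)\left(n+p_4+\tfrac12\right)_+.$$

Taking differences shows that $\phi$ is nondecreasing. It equals $m(m-1)$ for $m\le p_3+1$, and $2p_1p_2+p_{12}/2$ for $m>p_{12}$. With $H=p_3(p_3+1)$ we obtain

$$\eta(n)\le H-\tfrac12(|n-p_3|-1)_+,\qquad\phi(m)+\phi(m')\ge H+1\quad\text{if }m+m'\ge p_{12}+2.\tag{15}$$

For the second inequality, note that the larger argument is at least $p_3+1$ and contributes at least $H$. If the smaller one is at least $2$, it adds at least $2$. Otherwise the larger one exceeds $p_{12}$ and contributes at least $2p_3^2+p_3\ge H+1$.

At large arguments $\phi$ stays constant and $\eta$ stays linear when $\theta$ is varied. So (15) survives, with arbitrarily small losses, in a neighborhood of $\theta^*$. This neighborhood defines $\mathcal C$. The same bounds hold for any $\epsilon>0$ with $\epsilon$-dependent constants. Thus (7) converges absolutely and is holomorphic for all $\sigma\in\mathcal C$.

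We next obtain bounds uniform in $N$, for $\epsilon\ge\epsilon_0$ with $\epsilon_0$ large. Pairs with $m\ge2$ have $|G_m|\le1$.

For the remaining pairs, $\log|G_0/(1-x)^2|$ and $\log|G_1|$ are Fourier series in $\arg x$. They have no constant term, and their coefficients are $O(e^{-|k|\epsilon/3}/|k|)$. Let $N_n$ be the number of eigenvalues of flux $n$, and let $s_k^{(n)}$ be the power sums of their phases. By $2|ss'|\le|s|^2+|s'|^2$, these pairs and the $i=j$ factors are bounded by the Haar density of $\prod_nU(N_n)$ times

$$\prod_n\exp\sum_{k\ge1}\frac{2^{-k}}k\,|s_k^{(n)}|^2.$$

The Haar average of each factor is the Molien series of one adjoint matrix, $\prod_{k=1}^{N_n}(1-2^{-k})^{-1}<4$. Summing over the occupation numbers with (15) gives

$$|\hat Z|\le e^{C\epsilon N}.\tag{16}$$

Call a sector *wide* if $\max n_i-\min n_i\ge p_{12}+2$, and *narrow* otherwise. In a wide sector, pair each of the other $N-2$ eigenvalues with the two extreme ones. By (15), these pairs supply a factor $C^Ne^{-\epsilon(N-2)(H+1)}$. The $U_n$ supply at most $C^Ne^{\epsilon NH}$. Allowing for the losses away from $\theta^*$, the sum $B$ of all wide sectors obeys

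$$|B|\le C^Ne^{-\epsilon(N/2-C)}.\tag{17}$$

In a narrow sector $\Phi$ has no poles, so the unit torus also satisfies (8). Let $Z^0_{\mathbf n}$ be the unit-torus integral of any sector, viewed as a power series in $t_1,t_2,w_3,w_4$. We claim that, order by order,

$$\frac1{N!}\sum_{\mathbf n}Z^0_{\mathbf n}=\hat Z_*.\tag{18}$$

The argument is the resummation of Teleman and Woodward [12]. For small real $t_a$ and small $w_4=\bar w_3$, the map $\xi\mapsto P$ is a covering of the unit torus. Poisson summation turns the sum over $\mathbf n$ into the sum of $\Omega/\mathcal J$ over the solutions of $P_i=1$.

At zero fugacities the equations are $\xi_i^{N+1}=(-1)^N\prod_j\xi_j$. Up to order, the only solution with distinct entries consists of the nontrivial $(N+1)$-th roots of unity. It continues to the vacuum of (C). Coincident entries remain coincident by symmetry, and there $\Omega=0$. Taking Taylor coefficients proves (18).

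Wide sectors enter (18) only at high order. At zero fugacities the integrand is $\pm\prod_{i\ne j}(1-\xi_{ij})\prod_i\xi_i^{(N+1)n_i-\sum_jn_j}$. In a wide sector, the exponents of the two extreme eigenvalues differ in every term by at least $3(N+1)-2(N-1)>N$. Each power of a fugacity changes this difference by at most $2$. So $Z^0_{\mathbf n}$ starts at order $N/2$ or higher.

The narrow sectors cancel in $\hat Z-\hat Z_*$, and each fugacity has modulus below $e^{-\epsilon}$. By (17), every monomial in the Laurent series of $\hat Z-\hat Z_*$ then decays at least as fast as $e^{-\epsilon(N/2-C)}$.

Let $\mu(\epsilon)$ be the maximum of $\log|\hat Z-\hat Z_*|$ over the ${\rm Re}\,u_a$. It is convex in $\epsilon$, by the three-circles theorem, and its asymptotic slope is at most $-(N/2-C)$. Using (16) at $\epsilon_0$,

$$\mu(\epsilon)\le C\epsilon_0N-(\epsilon-\epsilon_0)(N/2-C).$$

For $\epsilon$ above a fixed threshold and large $N$, this is below $-N$. Together with (C), it proves (A).

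*Small masses.*—Since $\hat Z$ is holomorphic over $\mathcal C$, the average $\langle\log|\hat Z|\rangle$ is convex in $\epsilon\in(0,\infty)$. For each fixed large $N$ we have just shown that $\hat Z\to1$ as $\epsilon\to\infty$. A convex function that tends to zero at infinity is non-negative. This proves (5).

For (6), fix generic $t_1,t_2$. Rescaling the $\xi_i$ by $w_4$ shows that each sector has the form $c_{\mathbf n}(t_1,t_2)\,w_3^{-\sum_in_i}$. We find the lowest power of $w_3$ and then show that the series converges for $0<|w_3|<1$. In both steps we start with $w_\Phi$ independent.

A sector vanishes unless every $\xi_i$ is linked to a pole at $w_4$ by a chain of poles. Otherwise the unlinked variables could be scaled to zero. The first variable of a chain has $n_i\le-p_4-1$, and each link raises the flux by at most $p_1$. For $p_1>p_2$, the maximum of $\sum_in_i$ is reached only by the chain of simple poles

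$$\xi_k=w_4t_1^{k-1},\qquad n_k=-p_4-1+(k-1)p_1.$$

Put $V=\sum_{k=1}^Nt_1^{k-1}$, and let $V^*$ be its image under $t_1\to1/t_1$. The one-loop weights telescope:

$$V^*+hV-(1-t_1)(1-t_2)VV^*=t_1V+t_2V^*.$$

The leading term of $Z$ is therefore

$$\pm\prod_{k=1}^Nz^{\,p_{12}/2+(k-1)p_1}\,(h^{1/2}t_1^{k-1})^{\mathfrak t}\;[t_1^k]^{\,kp_1+1}\,[t_2t_1^{1-k}]^{\,p_2-(k-1)p_1+1}.\tag{19}$$

For $\sigma_1<0$ the $N^3$ terms cancel, and the logarithm of its modulus is $-\frac{N^2}2(p_1\sigma_3+p_3\sigma_1)+O(N)$.

If $p_1=p_2$, chains that mix $t_1$ and $t_2$ vanish, because $G_{p_{12}}$ has a zero at $x=h$. The two pure chains grow at different rates for generic masses, so the faster one gives the same lower bound.

For convergence, suppose that the $k$ lowest fluxes are at most $p_3$ and lie more than $p_1$ below all others. By (8), no pole obstructs scaling the corresponding $\xi_i$ to infinity. The integral is then a coefficient of bounded order in the expansion at infinity. Apart from a power of $t_1t_2w_\Phi$, it depends polynomially on the gap.

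All fluxes are bounded above, so iteration expresses every $c_{\mathbf n}$ through finitely many cluster integrals with polynomial coefficients. These integrals are rational, and they are regular at $w_\Phi=1/h$ for generic $t_a$, since the torus (9) computes them on an open set. There $t_1t_2w_\Phi=1$, so $c_{\mathbf n}$ grows at most polynomially in $\mathbf n$. The series converges for $0<|w_3|<1$, and Jensen's formula with (19) gives (6).

The index is invariant, up to sign, under permutations and under $y\to1/y$ [2,9]. So (6) applies to generic masses whenever the mass of the largest flux has the same sign as the mass of another positive flux. If the two largest fluxes are equal, this covers all generic masses.

As a check, take $N=2$ and $p=(1,1,1,-5)$. After inversion, the two chains give the leading term $\pm3(y_1y_2y_3)^{-3}(y_1+y_2)$ at small fugacities. Its symmetric completion at $y_1=y_2=y_3=y$ is $\pm9y^{-8}$, in agreement with the exact ABJM result of [9].

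*Statistical interpretation.*—Expand $Z=\sum_qZ_q\prod_ay_a^{q_a}$ for $\sigma\in\mathcal C$. The monomial $M$ is a leading term of unit degeneracy, with charges

$$q_*=\tfrac12\left(-p_2N^2,\,-p_1N^2,\,p_4N,\,p_3N\right).$$

Both $\hat Z$ and $Z_\infty$ have integer coefficients. By (4) and Cauchy's estimate, these coefficients coincide whenever $\theta^*\cdot(q-q_*)\le c'N$, for some $c'>0$. In this window, (3) gives the degeneracies exactly. In the region of (A), $\log Z$ is a quadratic polynomial in $N$ to all orders, with no half-integer powers and no $\log N$.

The function $f$ has a geometric form. Let $T_a$ be line bundles on $\Sigma_g$ of degree $p_a$ and weight $t_a$. Let $W_b$ have degree $2g-2-p_b$ and weight $w_b$. By Riemann–Roch,

$$f=\chi\left(\Sigma_g,\ \frac{(1-W_3)(1-W_4)}{(1-T_1)(1-T_2)}-1\right).$$

This counts free fields on a $\mathbb C^2$ bundle over $\Sigma_g$. It suggests that the M2-branes have polarized into a single M5-brane, as in mass-deformed ABJM theory [13]. This interpretation played no role in the proofs.

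On $S^3$, the continuation of the $N^{3/2}$ free energy is believed to fail beyond a finite critical mass [14]. For the twisted index, the failure sets in much earlier. By (5), a bound $\log|Z|=O(N^{3/2})$ on a torus with $\sigma\in\mathcal C$ requires $|\sigma|=O(N^{-1/2})$. Whenever a dyonic saddle of [1] lies in a region covered by (B), the Fourier contour through it meets values of $|Z|$ that are larger by $e^{cN^2}$. The BH vacuum does not dominate that ensemble.

We have not determined $Z_q$ for $q=O(N^{3/2})$, so the microcanonical entropy formula of [1] is neither proved nor disproved here. If it holds, the $e^{cN^2}$ contributions found above must cancel in the Fourier integral. We have also not shown that the exact form (4), as opposed to the bound (5), extends below the mass threshold.
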